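# Asymptotic Randomization in Nonlinear Reversible Cellular Automata, Classical and Quantum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave automaton is a reversible cellular automaton $x^{t+1}=Lx^t+g(x^t)-x^{t-1}$ over a finite abelian group. Here $L$ is abelian, and $g$ is an arbitrary local rule whose neighbourhood lies strictly inside that of $L$. First, we prove that in dimension $d\ge2$ every wave automaton randomizes in density all full-support Bernoulli measures and all finite-range Gibbs measures. Second, we prove that quantum wave automata drive *every* totally ergodic state to the tracial state, in density. These automata are generally not Clifford, and they include the self-dual kicked Ising model with any longitudinal field. Finally, for nearest-neighbour rules with a quadratic nonlinearity, classical or quantum, we obtain exponential convergence at all times from product states. The first two results fail in dimension one.

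## 1. Introduction

A reversible cellular automaton (CA) loses no information. Yet in simulations it often sends biased random configurations to configurations that look locally uniform. This phenomenon, called *randomization*, is a combinatorial form of the second law of thermodynamics [8, 17]. Miyamoto [10] and Lind [9] proved it for addition modulo 2, and Pivato and Yassawi [15] developed a general method based on the diffusion of characters. Hellouin de Menibus, Salo and Theyssier [5] then characterized the abelian CA that randomize in density, and gave abelian examples that randomize at all times. Extensions to nilpotent groups [14] and to polynomial times [16] also concern algebraic rules. Going beyond the abelian case is the main open problem of [5].

The quantum theory meets the same obstacle. The analogues of abelian CA are the Clifford automata [4]. Kapustin and Radamovich [7] used [5] to show that soliton-free Clifford automata thermalize, in density, generic product states and short-range entangled states close to equilibrium. Quantum Gibbs states are left open even in that class [6]. Beyond the Clifford class, dual-unitary circuits are known to thermalize a special family of "solvable" initial states [13].

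We treat a family of reversible rules with an arbitrary nonlinear term. Its simplest member is the lattice wave equation
$$x_i^{t+1}=\sum_{j\sim i}x_j^t+g(x_i^t)-x_i^{t-1}\pmod p,\qquad i\in\mathbb Z^d, \tag{1}$$
where $g$ is any function. It is isotropic and symmetric under time reversal, and in general it is not conjugate to an affine CA.

> **Theorem** (Theorem 1). *In dimension $d\ge2$, every wave automaton randomizes in density every full-support Bernoulli measure and every finite-range Gibbs measure.*

A classical CA cannot randomize all mixing measures, since it maps constant configurations to constant configurations. This obstruction disappears after quantization.

> **Theorem** (Theorem 2). *In dimension $d\ge2$, under every quantum wave automaton, every totally ergodic state converges in density to the tracial state.*

This covers every shift-invariant state whose correlations decay, however slowly and however far the state is from equilibrium. It applies to the kicked Ising model on $\mathbb Z^d$ at the couplings where its one-dimensional version is self-dual and is a standard model of quantum chaos [1]. To our knowledge, it is the first theorem that thermalizes all such states for a translation-invariant non-Clifford automaton.

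A quadratic nonlinearity lets us remove the exceptional times.

> **Theorem** (Theorem 3). *For $d\ge2$, $p$ an odd prime and $g$ of degree two, rule (1) randomizes full-support Bernoulli measures exponentially fast at all times. The self-dual kicked Ising model with field $h=\pi/8$ thermalizes every shift-invariant product state in the same sense.*

Our approach is to look only at the boundary of the light cone. We show that every centred observable eventually splits into finitely many *fronts*. A front is a character on a hyperplane multiplied by an uncontrolled factor behind it. The character evolves under an abelian CA of lower dimension, whatever $g$ is, and its diffusion is enough for randomization. In the quantum case, any departure of the initial state from equilibrium produces a second front, facing the first. The two fail to commute, and this forces expectations to vanish.

Several ingredients have precedents. Second-order rules go back to Fredkin [18]. Conditioning on lower layers is used in [14]. The edge of the light cone is the tractable region for dual-unitary circuits [2, 12]. Narnhofer and Thirring [11] exploit anticommutation to constrain invariant states.

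The paper is organized as follows. Section 2 defines the automata and Section 3 proves the decomposition into fronts. Sections 4, 5 and 6 prove the three theorems. Section 7 lists open problems.

## 2. Definitions and tools

We assume $d\ge2$ unless stated otherwise. The shift is $(\sigma^jx)_i=x_{i+j}$.

### 2.1. Wave automata

**Definition 1 (Wave automaton).** Let $A$ be a nontrivial finite abelian group. Let $L=\sum_{j\in N}a_j\sigma^j$, where $N\subset\mathbb Z^d$ is finite and the $a_j$ are endomorphisms of $A$, and let $\Pi\subset\mathbb R^d$ be the convex hull of $N$. Let $g$ be any CA on $A^{\mathbb Z^d}$, with neighbourhood $N'\ni0$. Assume that:

- **(W1)** $a_v$ is an automorphism for every vertex $v$ of $\Pi$;
- **(W2)** $N'$ lies in the interior of $\Pi$.

The associated *wave automaton* is the CA over $A\times A$ given by
$$F(x,y)=(Lx+g(x)-y,\ x).$$

Exchanging $x$ and $y$ conjugates $F$ to $F^{-1}$. Every CA $g$ can occur: take $L=\sum_k(\sigma^{Re_k}+\sigma^{-Re_k})$ with $R$ large.

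**Example 1.** Take rule (1) with $d=2$, $p$ an odd prime and $g(x)=x^2$. The constant fixed points are $x=y=c$ with $c^2+2c=0$, so there are exactly two. For an affine CA over a group of order $p^2$, this number is zero or a power of $p$. A shift-commuting conjugacy preserves this number and the size of the alphabet. Hence $F$ is not conjugate to an affine CA.

### 2.2. Quantum wave automata

Let $p$ be prime, $A=\mathbb F_p$ and $\varpi=e^{2\pi\mathrm i/p}$. Each cell carries the space $\mathbb C^p$ and the operators
$$Z|x\rangle=\varpi^x|x\rangle,\qquad Y|x\rangle=|x-1\rangle,\qquad H|x\rangle=p^{-1/2}\sum_y\varpi^{xy}|y\rangle .$$
They satisfy $YZ=\varpi ZY$, $H^*YH=Z$ and $H^*ZH=Y^{-1}$.

**Definition 2 (Quantum wave automaton).** Let $a_j=a_{-j}\in\mathbb F_p$ be finitely supported, with $a_0=0$, and put $N=\{j:a_j\ne0\}$. Let $V$ be any real function of the cells in a finite nonempty set $S$, and assume that $N'=S-S$ satisfies (W2). Let $D$ be the diagonal operator
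$$D(x)=\varpi^{-\sum_{\{i,j\}}a_{j-i}x_ix_j}\,\exp\Big(-\mathrm i\sum_kV(\sigma^kx)\Big),$$
and let $U=H^{\otimes\mathbb Z^d}D$. The *quantum wave automaton* is the automorphism $\alpha(O)=U^*OU$ of the algebra of local operators.

The products are formal, but $\alpha$ is well defined because $D$ is a product of commuting local factors.

**Example 2.** The self-dual kicked Ising model is
$$\exp\Big(-\frac{\mathrm i\pi}4\sum_i\sigma^x_i\Big)\exp\Big(-\frac{\mathrm i\pi}4\sum_{\langle i,j\rangle}\sigma_i^z\sigma_j^z-\mathrm ih\sum_i\sigma_i^z\Big).$$
Put $\sigma^z=1-2x$ and $R=\mathrm{diag}(1,-\mathrm i)$, so that $e^{-\mathrm i\pi\sigma^x/4}=RHR$. Conjugating by $R$ in every cell gives the nearest-neighbour quantum wave automaton with $p=2$ and $V(x)=-(2h+\pi(d-1))x$. It is Clifford only when $h\in\frac\pi4\mathbb Z$. This conjugation preserves all the classes of states that we consider.

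### 2.3. Monomials

We treat the two settings together. In the classical one, observables are locally constant complex functions, states are probability measures, and $\alpha(O)=O\circ F$.

Let $\Gamma$ be the group of finitely supported maps from $\mathbb Z^d$ to the dual group $\widehat A$, written additively. The *rank* of $\zeta\in\Gamma$ is the size of its support. Define $\widehat L$ on $\Gamma$ by $(\widehat L\zeta)_i=\sum_j\zeta_{i-j}\circ a_j$.

In the classical setting, put $Z^\zeta(x,y)=\prod_i\zeta_i(x_i)$ and $Y^\xi(x,y)=\prod_i\xi_i(y_i)$. In the quantum setting, identify $\widehat A$ with $\mathbb F_p$ and put $Z^\zeta=\prod_iZ_i^{\zeta_i}$ and $Y^\xi=\prod_iY_i^{\xi_i}$.

The *monomials* $Y^\xi Z^\zeta$ are unitary, commute up to scalars, and form a basis of the observables. Let $\tau$ be the state that vanishes on all nontrivial monomials. It is the uniform Bernoulli measure in the classical setting and the tracial state in the quantum one. In both settings,
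$$\alpha(Y^\xi)=Z^\xi,\qquad \alpha(Z^\zeta)=Y^{-\zeta}Z^{\widehat L\zeta}\varphi_\zeta, \tag{2}$$
where $\varphi_\zeta$ is a unitary in the span of the $Z^\gamma$ with $\operatorname{supp}\gamma\subset\operatorname{supp}\zeta+N'$. Classically, $\varphi_\zeta=Z^\zeta\circ g$. In the quantum case $\alpha(Z^\zeta)=Y^{-\zeta}D(x)/D(x+\zeta)$, so $\varphi_\zeta$ is a constant times
$$\exp\Big(\mathrm i\sum_k\big[V(\sigma^k(x+\zeta))-V(\sigma^kx)\big]\Big).$$
Applying $\alpha^{-1}$ to (2) shows that $\alpha^{-1}$ satisfies relations of the same form, with $Y$ and $Z$ exchanged.

A state $\omega$ *converges to $\tau$ in density* if $\omega(\alpha^tO)\to\tau(O)$ for all $O$, along a set of times of density one. Classically, this is *randomization in density*. By a diagonal argument [5, Section 2], it suffices to find such a set for each monomial separately.

## 3. Fronts

A *direction* is a nonzero linear form $\ell$ on $\mathbb R^d$. Put $w(\ell)=\max_N\ell$. By (W2) we have $\ell<w(\ell)$ on $N'$, and in particular $w(\ell)>0$. The *face* of $L$ in direction $\ell$ is the abelian CA
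$$L_\ell=\sum_{j\in N:\ \ell(j)=w(\ell)}a_j\sigma^j.$$
The *height* $h_\ell(\zeta)$ is the maximum of $\ell$ on the support of $\zeta$, with $h_\ell(0)=-\infty$.

**Lemma 1.** *The map $\widehat L_\ell$ is injective on $\Gamma$. Consequently, $h_\ell(\widehat L\zeta)=h_\ell(\zeta)+w(\ell)$ for all $\zeta\ne0$.*

*Proof.* Take $\zeta\neq0$ and a linear form $\ell'$ that is injective on $\mathbb Z^d$. Let $i$ maximize $\ell'$ on $\operatorname{supp}\zeta$, and let $v$ maximize it on $N\cap\{\ell=w(\ell)\}$. Then $v$ is a vertex of $\Pi$, and $(\widehat L_\ell\zeta)_{i+v}=\zeta_i\circ a_v\ne0$ by (W1). For the second claim, apply the first to the restriction of $\zeta$ to its highest hyperplane. ∎

**Definition 3 (Front).** An *$\ell$-front* is an observable $Z^\zeta B$, where $\zeta\neq0$ is supported on a hyperplane $\{\ell=k\}$ and $B$ is a unitary supported in $\{\ell<k\}$. We call $\zeta$ its *head*.

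In particular, a monomial $Y^\xi Z^\zeta$ with $h_\ell(\xi)<h_\ell(\zeta)$ is an $\ell$-front.

**Lemma 2.** *If $O$ is an $\ell$-front with head $\zeta$, then $\alpha^t(O)$ is an $\ell$-front with head $\widehat L_\ell^{\,t}\zeta$, for every $t\ge0$.*

*Proof.* Write $O=Z^\zeta B$ as above. By (2) and (W2), $\alpha(Z^\zeta)$ is $Z^{\widehat L_\ell\zeta}$ times a unitary supported in $\{\ell<k+w(\ell)\}$. The unitary $\alpha(B)$ is supported in the same half-space. The new head is nonzero by Lemma 1, and we conclude by induction. ∎

To show that fronts account for everything, we follow each term in the expansion of $\alpha^t$.

**Definition 4 (Trajectory).** A *trajectory* is a sequence $(\zeta_t)_{t\ge-1}$ in $\Gamma$, with $(\zeta_{-1},\zeta_0)\ne(0,0)$, such that
$$\zeta_{t+1}=\widehat L\zeta_t-\zeta_{t-1}+\gamma_t,\qquad \operatorname{supp}\gamma_t\subset\operatorname{supp}\zeta_t+N'.$$
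It *escapes in direction $\ell$ at time $t\ge0$* if $h_\ell(\zeta_t)>h_\ell(\zeta_{t-1})-w(\ell)$.

By (2), the image under $\alpha^t$ of a nontrivial monomial $Y^{-\zeta_{-1}}Z^{\zeta_0}$ is a linear combination of monomials $Y^{-\zeta_{t-1}}Z^{\zeta_t}$, taken over the trajectories starting at $(\zeta_{-1},\zeta_0)$.

If $\zeta_t=0$ then $\zeta_{t+1}=-\zeta_{t-1}$. Hence two consecutive terms of a trajectory never both vanish. In particular $\tau\circ\alpha=\tau$.

**Lemma 3.** *Every trajectory escapes in every direction. If it escapes in direction $\ell$ at time $s$, then $h_\ell(\zeta_{t+1})=h_\ell(\zeta_t)+w(\ell)$ for all $t\ge s$.*

*Proof.* Suppose that the trajectory escapes at time $t$. By Lemma 1, $\widehat L\zeta_t$ has height $h_\ell(\zeta_t)+w(\ell)$, while $\zeta_{t-1}$ and $\gamma_t$ have strictly smaller height. So $\zeta_{t+1}$ has that height, and the trajectory also escapes at time $t+1$. This proves the second claim.

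Let $\mathcal E$ be the set of unit directions in which the trajectory escapes at some time. Then
$$\frac{h_\ell(\zeta_t)}t\to w(\ell)\quad(\ell\in\mathcal E),\qquad\qquad h_\ell(\zeta_t)\le h_\ell(\zeta_{-1})-(t+1)w(\ell)\quad(\ell\notin\mathcal E). \tag{3}$$

The set $\mathcal E$ is nonempty. Indeed, if neither $\ell$ nor $-\ell$ belonged to it, then $h_\ell(\zeta_t)+h_{-\ell}(\zeta_t)$ would be negative for all large $t$. This would force $\zeta_t=0$ for all large $t$, which is impossible.

It follows that $\zeta_t\neq0$ for all large $t$. Its support lies in a ball of radius $Ct$ about the origin, so the functions $\ell\mapsto h_\ell(\zeta_t)/t$ are $C$-Lipschitz. For unit directions $\ell\in\mathcal E$ and $\ell'\notin\mathcal E$, (3) therefore gives
$$C|\ell-\ell'|\ge w(\ell)+w(\ell').$$
Since $w$ has a positive minimum on the unit sphere, $\mathcal E$ is at positive distance from its complement. The sphere is connected because $d\ge2$, so the complement is empty. ∎

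**Proposition 1.** *Let $\ell$ be any direction and $O$ an observable with $\tau(O)=0$. For some $s\ge0$, $\alpha^s(O)$ is a linear combination of monomials $Y^\xi Z^\zeta$ with $h_\ell(\xi)<h_\ell(\zeta)$.*

*Proof.* The trajectories starting at a given pair form a finitely branching tree. By Lemma 3 and König's lemma, they all escape in direction $\ell$ before some common time. After that time, $h_\ell(\zeta_{t-1})<h_\ell(\zeta_t)$ along each of them. Apply this to the finitely many monomials of $O$. ∎

The proof uses only (2). It therefore applies to $\alpha^{-1}$ as well, with $Y$ and $Z$ exchanged.

## 4. Randomization in density

We now choose a direction whose face is a one-dimensional CA. Take an edge of $\Pi$, with endpoints $v$ and $v+re$, where $e\in\mathbb Z^d$ is primitive and $r\ge1$. The directions whose maximum on $\Pi$ is attained exactly on this edge form a nonempty open subset of $e^\perp$. Removing countably many proper subspaces of $e^\perp$, we can choose such an $\ell$ whose kernel in $\mathbb Z^d$ is $\mathbb Ze$.

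We fix this $\ell$ in Sections 4 and 5. Its level sets in $\mathbb Z^d$ are the lines $i+\mathbb Ze$. Up to a translation, $L_\ell$ acts on each line as
$$E=\sum_{n=0}^ra_{v+ne}\,\sigma^n .$$
The two extreme coefficients of $E$ are automorphisms by (W1). We use the following result.

**Fact** ([5, Sections 3 and 5], bipermutive case). *Let $E=\sum_{n=0}^rb_n\sigma^n$ be a one-dimensional abelian CA, with $r\ge1$ and with $b_0,b_r$ automorphisms. For every nontrivial character $\chi$, the rank of $\chi\circ E^t$ tends to infinity along a set of times of density one.*

**Definition 5.** A measure $\mu$ on $(A\times A)^{\mathbb Z^d}$ is *conditionally harmonically mixing* if for every $\varepsilon>0$ there is $R$ with the following property. Whenever $\operatorname{rank}\zeta>R$ and $B$ is an observable with $|B|\le1$ that does not depend on the cells of $\operatorname{supp}\zeta$, we have $|\mu(Z^\zeta B)|<\varepsilon$.

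**Lemma 4.** *Every Gibbs measure for a uniformly bounded interaction of finite range is conditionally harmonically mixing. This includes all full-support Bernoulli measures.*

*Proof.* Choose $J\subset\operatorname{supp}\zeta$ whose points are farther apart than the range of the interaction, with $|J|\ge c\operatorname{rank}\zeta$ for a constant $c>0$. Conditionally on all cells outside $J$, the cells of $J$ are independent. Each takes every value with probability at least some $\kappa>0$, so its conditional law dominates $\kappa|A|^2$ times the uniform law. Hence $|\mu(Z^\zeta B)|\le(1-\kappa|A|^2)^{|J|}$. ∎

Neither shift invariance nor uniqueness of the Gibbs measure is needed.

**Theorem 1.** *In dimension $d\ge2$, every wave automaton randomizes in density every conditionally harmonically mixing measure.*

*Proof.* Let $O$ be a nontrivial monomial. By Proposition 1, $\alpha^s(O)=\sum_kc_kO_k$ for some $s$, where the sum is finite and $O_k$ is an $\ell$-front with head $\zeta^{(k)}$. By Lemma 2, $\alpha^t(O_k)$ is a front with head $\widehat L_\ell^{\,t}\zeta^{(k)}$. By the Fact, the ranks of all these heads tend to infinity along a common set of times of density one. Along this set,
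$$\mu(\alpha^{s+t}O)=\sum_kc_k\,\mu(\alpha^tO_k)\longrightarrow0 .\qquad∎$$

**Remark 1.** The theorem fails for $d=1$. For rule (1) with $g=0$, the field $x_i-y_{i+1}$ is simply translated at each step, so a bias in it persists. For $p=2$ this is the automaton $H_2$ of [5]. The same rule violates Theorem 2, since the monomial $Z_iY_{i+1}^{-1}$ is translated in the same way.

## 5. Thermalization of quantum wave automata

A shift-invariant state $\omega$ is *totally ergodic* if
$$\frac1T\sum_{n<T}\omega\big(P^*\sigma^{nj}(P)\big)\longrightarrow|\omega(P)|^2$$
for every local operator $P$ and every nonzero $j\in\mathbb Z^d$.

This holds whenever connected correlations tend to zero with the distance. It therefore holds for shift-invariant product states and their images under shift-invariant circuits of finite depth. It also holds for all shift-invariant factor states [3, Section 2.6], which include the shift-invariant pure states and the shift-invariant extremal Gibbs states at every temperature.

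We need a refinement of the digit arguments of [9, 15]. For a probability vector $\pi$ on $\mathbb Z$, write $\widehat\pi(z)=\sum_n\pi(n)z^n$. For a bounded sequence $(b_t)$, write
$$\mathbb M_T(b_t)=\sup_{t_0\ge0}\frac1T\sum_{t_0\le t<t_0+T}|b_t| .$$

**Lemma 5.** *Let $f\ne0$ be a Laurent polynomial over $\mathbb F_p$, and let $E$ be a polynomial over $\mathbb F_p$ of degree $r\ge1$ with $E(0)\ne0$. There are finitely supported probability vectors $\pi_t$ on $\mathbb Z$ such that:*

1. *the coefficient of $u^n$ in $fE^t$ has the same nonzero value for all $n\in\operatorname{supp}\pi_t$;*
2. *$\mathbb M_T(|\widehat\pi_t(z)|^2)\to0$ as $T\to\infty$, for every $z$ on the unit circle that is not a root of unity.*

*Proof.* After multiplying by a power of $u$, we may assume that $f$ is a polynomial with $f(0)\ne0$. Fix $b$ with $p^b>\deg f+r$, and let $t_i$ denote the base-$p$ digits of $t$. Call $i\ge b$ *isolated* for $t$ if $t_i=p-1$ and $t_j=0$ for $0<|j-i|\le b$. Put $n_i=r(p-1)p^i$. Let $\pi_t$ be the law of $\sum_{i\text{ isolated}}\epsilon_in_i$, where the $\epsilon_i$ are independent and uniform in $\{0,1\}$.

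If $i$ is isolated, then $t=t'+(p-1)p^i+p^{i+b+1}t''$ with $t'<p^{i-b}$, and
$$fE^t=(fE^{t'})(u)\cdot E^{p-1}(u^{p^i})\cdot E^{t''}(u^{p^{i+b+1}}).$$
We have $\deg(fE^{t'})<p^i$ and $\deg E^{p-1}=r(p-1)<p^{b+1}$. So each coefficient of $fE^t$ is a product of one coefficient from each factor, selected by three disjoint blocks of digits.

The constant and leading coefficients of $E^{p-1}$ both equal $1$. Hence the coefficients of $u^n$ and $u^{n+n_i}$ agree whenever the digits $i,\dots,i+b$ of $n$ vanish. The digits of $n_i$ lie in $[i,i+b]$, and these intervals are disjoint for distinct isolated indices. Thus the coefficient equals $f(0)E(0)^t\neq0$ on all of $\operatorname{supp}\pi_t$. This proves the first claim.

For the second, note that
$$|\widehat\pi_t(z)|^2=\prod_{i\text{ isolated}}\Big|\frac{1+z^{n_i}}2\Big|^2 .$$
Since $z^{n_{i+1}}=(z^{n_i})^p$ and $z^{n_i}\ne1$, the argument of $z^{n_i}$ lies outside $(-\pi/p,\pi/p)$ for infinitely many $i$. For these indices the corresponding factor is at most $1-\delta$, where $\delta=\sin^2(\pi/2p)$.

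Choose $K$ such indices, all at least $b$ and more than $2b$ apart. The events that they are isolated are periodic in $t$. Over a common period they are independent, each with probability $p^{-2b-1}$. Therefore
$$\limsup_T\mathbb M_T(|\widehat\pi_t(z)|^2)\le(1-\delta p^{-2b-1})^K,$$
and $K$ is arbitrary. ∎

**Theorem 2.** *Let $\alpha$ be a quantum wave automaton in dimension $d\ge2$, and let $\omega$ be a totally ergodic state. For every local operator $O$,*
$$\lim_{T\to\infty}\mathbb M_T\big(\omega(\alpha^tO)-\tau(O)\big)=0 .$$
*In particular, $\omega$ converges to $\tau$ in density.*

*Proof.* We may assume that $\omega\ne\tau$.

*A probe.* There is a nontrivial monomial $P$ with $\omega(P)\ne0$. Apply Proposition 1 to $\alpha^{-1}$ in direction $-\ell$. For some $s$, it expresses $\alpha^{-s}(P)$ as a linear combination of operators
$$M=Y^\xi B',$$
where $\xi\ne0$ is supported on a line $\{\ell=k'\}$ and $B'$ is a unitary supported in $\{\ell>k'\}$. Hence $\omega(\alpha^sM)\neq0$ for one of them. The state $\omega\circ\alpha^s$ is totally ergodic, and it suffices to prove the theorem for it. So we may assume that
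$$m:=\omega(M)\ne0 .$$

*Commutation.* By Proposition 1, it suffices to consider an $\ell$-front $O$, say with head $\zeta$. Identify each line with $\mathbb Z$, and characters on it with Laurent polynomials. By Lemma 2, $O_t=\alpha^t(O)$ is a front whose head is $\zeta(u)E(u)^t$, where $E(u)=\sum_na_{v+ne}u^n$.

Translate $M$ so that its line coincides with the line of this head, and let $M_n$ be its further translate by $ne$. The supports of $M_n$ and $O_t$ can meet only on that line. There $M_n$ is a $Y$-monomial and $O_t$ is a $Z$-monomial. Thus
$$M_nO_t=\varpi^{c_t(n)}O_tM_n,$$
where $c_t(n)$ is the coefficient of $u^n$ in $fE^t$, and $f=\xi(u^{-1})\zeta(u)\ne0$.

Take $\pi_t$ from Lemma 5 and put $S=\sum_n\pi_t(n)M_n$. Then $SO_t=\lambda O_tS$ for a $p$-th root of unity $\lambda\ne1$. It follows that
$$(1-\lambda)\,m\,\omega(O_t)=\lambda\,\omega\big(O_t(S-m)\big)-\omega\big((S-m)O_t\big).$$
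Since $O_t$ is unitary, the Cauchy–Schwarz inequality gives
$$|1-\varpi|\,|m|\,|\omega(O_t)|\le\omega\big((S-m)^*(S-m)\big)^{1/2}+\omega\big((S-m)(S-m)^*\big)^{1/2}. \tag{4}$$

*Averaging.* By shift invariance, each of the two expectations on the right equals $\int|\widehat\pi_t|^2\,d\rho$. Here $\rho$ is the spectral measure of $M-m$, or of its adjoint, under translation by $e$. It does not depend on $t$.

Total ergodicity, applied with $j=qe$ for each $q\geq1$, says that $\rho$ gives no mass to roots of unity. By Lemma 5 and dominated convergence,
$$\mathbb M_T\Big(\int|\widehat\pi_t|^2d\rho\Big)\le\int\mathbb M_T\big(|\widehat\pi_t(z)|^2\big)\,d\rho(z)\longrightarrow0 .$$
Together with (4), this gives $\mathbb M_T(\omega(O_t))\to0$. ∎

**Corollary 1.** *The tracial state is the only totally ergodic state that is invariant under $\alpha^k\circ\sigma^j$ for some $k\ge1$ and $j\in\mathbb Z^d$.*

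*Proof.* For such a state, $\omega(\alpha^tO)=\omega(O)$ for all $t\in k\mathbb N$, a set of positive density. ∎

**Remark 2.** Ergodicity under the whole group of shifts is not enough. Take nearest-neighbour couplings, $p=2$ and $V=0$. Consider the product state with $Z_i=1$ on even cells and $Y_i=1$ on odd cells. By (2), $\alpha$ exchanges it with its translate by $e_1$. The average of these two states is shift-ergodic, $\alpha$-invariant and different from $\tau$.

## 6. Strong randomization

The exceptional times above are those at which the head has small rank. We now show that a quadratic nonlinearity makes the layer behind the head take over at these times.

A *quadratic phase* with form $Q$ is a unimodular function $q$ on $\mathbb F_p^J$ such that
$$q(z+z')=q(z)\,q(z')\,\varpi^{z\cdot Qz'} .$$
Multiplying $q$ by a character does not change $Q$.

**Definition 6.** Consider a classical or quantum wave automaton over $\mathbb F_p$ with $L=\sum_k(\sigma^{e_k}+\sigma^{-e_k})$ and $N'=\{0\}$. It is *quadratic* if there is $c\in\mathbb F_p\setminus\{0\}$ such that each $\varphi_\zeta$ is a constant times $\prod_i\psi_{\zeta_i}(x_i)$, where $\psi_n$ is a quadratic phase on $\mathbb F_p$ with form $cn$.

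**Example 3.** The following automata are quadratic.

- Rule (1), with $p$ an odd prime and $g$ of degree two. For $p=3$ this covers every non-affine $g$.
- The quantum automaton with $p\ge5$ and $V(x)=2\pi x^3/p$, for which $c=6$.
- The kicked Ising model with $h\in\frac\pi8+\frac\pi4\mathbb Z$, for which $\psi_1(0)=1$ and $\psi_1(1)=e^{4\mathrm ih}=\pm\mathrm i$.

In this section the automaton is quadratic and $\ell(i)=i_1+i_2$, so that $w(\ell)=1$. We write characters as Laurent polynomials in $u=(u_1,\dots,u_d)$. Then $\widehat L_\ell$ is multiplication by $E(u)=u_1+u_2$. We write a matrix $Q$ as $\sum Q_{ij}u^iu'^j$, and $uu'$ denotes the coordinatewise product.

For $z\in\mathbb F_p^J$, let $P_z$ be the projection on which $Z_i=\varpi^{z_i}$ for all $i\in J$. In the classical setting it is an indicator function.

**Lemma 6.** *Let $O$ be a monomial $\ell$-front with head $\zeta$ on $\{\ell=0\}$. For every $t\geq0$,*
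$$\alpha^t(O)=Z^{E^t\zeta}\;Y^{\eta_t}\Big(\sum_{z\in\mathbb F_p^{J}}q_t(z)\,P_z\,W_t(z)\Big)B_t, \tag{5}$$
*where:*

- *the finite set $J=J_t$ and the support of $\eta_t$ lie in $\{\ell=t-1\}$, and $\eta_t=-E^{t-1}\zeta$ for $t\ge1$;*
- *$B_t$ and the $W_t(z)$ are unitaries supported in $\{\ell\le t-2\}$, and $W_t(z+z')=W_t(z)W_t(z')$;*
- *$q_t$ is a quadratic phase whose form satisfies $Q_0=0$ and*
$$Q_{t+1}=E(u)E(u')\,Q_t+c\,(E^t\zeta)(uu').$$

*Proof.* For $t=0$, take a character for $q_0$ and take $W_0$ trivial. Now assume (5) at time $t$, and let $\Phi$ be the bracketed factor.

For $i\in J$ we have $\alpha(Z_i)=Z_{i+e_1}Z_{i+e_2}U_i$, with $U_i$ supported in $\{\ell\le t-1\}$. The $Z_i$ commute with each other and with the $W_t(z)$. The operators $Z_{i+e_1}$ and $Z_{i+e_2}$ lie on $\{\ell=t\}$. Hence the $U_i$ commute with each other and with the $\alpha(W_t(z))$, and $U_i^p=1$. Let $R_y$, for $y\in\mathbb F_p^J$, be their joint spectral projections.

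For a configuration $z$ on $J+\{e_1,e_2\}$, put $\tilde z_i=z_{i+e_1}+z_{i+e_2}$. Then
$$\alpha(\Phi)=\sum_{z,y}q_t(\tilde z+y)\,P_zR_y\,\alpha\big(W_t(\tilde z+y)\big)=\Big(\sum_zq_t(\tilde z)\,P_z\,W'(z)\Big)B',$$
where
$$W'(z)=\Big(\sum_y\varpi^{\tilde z\cdot Q_ty}R_y\Big)\alpha\big(W_t(\tilde z)\big),\qquad B'=\sum_yq_t(y)\,R_y\,\alpha\big(W_t(y)\big).$$
These are unitaries supported in $\{\ell\le t-1\}$, and $W'$ is a homomorphism. The quadratic phase $z\mapsto q_t(\tilde z)$ has form $E(u)E(u')Q_t$.

By (2), the image under $\alpha$ of $Z^{E^t\zeta}Y^{\eta_t}$ is, up to a scalar, the product of:

- the monomial $Z^{E^{t+1}\zeta}Y^{-E^t\zeta}$;
- a quadratic phase on $\{\ell=t\}$ with diagonal form $c\,(E^t\zeta)(uu')$;
- a $Z$-monomial $C$ supported on $\{\ell=t-1\}$.

Moving $C$ to the right replaces $W'$ by the homomorphism $CW'C^{-1}$. Absorb the scalar, $C$, $B'$ and $\alpha(B_t)$ into $B_{t+1}$, and enlarge the set of cells if necessary. This gives (5) at time $t+1$. ∎

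**Lemma 7.** *There are disjoint sets of cells $I,I'$ such that the $I\times I'$ block of $Q_t$ has rank at least $\lfloor t/2\rfloor$.*

*Proof.* Since $E(u)E(u')-E(uu')=u_1u_2'+u_2u_1'$, the recursion gives
$$(u_1u_2'+u_2u_1')\,Q_t=c\,\zeta(uu')\big(E(u)^tE(u')^t-E(uu')^t\big).$$
Keep only the rows and columns whose coordinates $3,\dots,d$ equal those of a fixed point of $\operatorname{supp}\zeta$. Index them by their first coordinate, translated if necessary. We obtain a submatrix $Q=\sum_{j\ge0}Q^{(j)}(u)\,u'^j$ in two scalar variables, with
$$\frac Qc=(1+u)^t\,\frac{\zeta(uu')(1+u')^t}{u+u'}-\frac{\zeta(uu')(1+uu')^t}{u+u'} .$$
Here $\zeta$ is now a polynomial in one variable with $\zeta(0)\ne0$.

Expand both fractions in powers of $u'$, using $1/(u+u')=\sum_k(-1)^ku^{-k-1}u'^k$. In the first fraction, the coefficient of $u'^j$ is a Laurent polynomial $G_j(u)$ with lowest term $\pm\zeta(0)u^{-j-1}$. In the second, it has degree at most $j-1$.

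Put $n=\lfloor t/2\rfloor$. A nontrivial linear combination of $G_0,\dots,G_{n-1}$ is nonzero, and all its exponents are at least $-n$. Its product with $(1+u)^t$ has degree at least $t-n\ge n$, and the second fraction cannot cancel the leading term. So every nontrivial combination of the columns $j<n$ has a nonzero entry in some row $i\ge n$. Take $I=\{i\ge n\}$ and $I'=\{0\le j<n\}$. ∎

The next estimate is a standard use of the Cauchy–Schwarz inequality.

**Lemma 8.** *Let $z\in\mathbb F_p^J$ have independent coordinates, with $|\mathbb E\,\varpi^{nz_i}|\le\theta<1$ for all $i$ and all $n\ne0$. Let $q$ be a quadratic phase whose form has an $I\times I'$ block of rank $\varrho$, with $I$ and $I'$ disjoint. Then $|\mathbb E\,q(z)|\le\theta_1^{\varrho}$, where $\theta_1<1$ depends only on $\theta$ and $p$.*

*Proof.* Condition on the coordinates outside $I\cup I'$, and let $Q$ denote the block. Then $q=f(x)f'(x')\varpi^{x\cdot Qx'}$, with $f$ and $f'$ unimodular, $x=z|_I$ and $x'=z|_{I'}$. By Cauchy–Schwarz in $x$,
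$$|\mathbb E\,q|^2\le\mathbb E\,\theta^{\,|\operatorname{supp}Q\Delta|},$$
where $\Delta$ is the difference of two independent copies of $x'$. By Fourier inversion, each coordinate of $\Delta$ takes any given value with probability at most $\theta'=(1+(p-1)\theta^2)/p<1$.

Keep only $\varrho$ independent rows of $Q$, which can only increase the right-hand side. Select each of these rows independently with probability $1-\theta$. The right-hand side is then the probability that $Q\Delta$ vanishes on all selected rows. Given $k$ selected rows, this probability is at most $\theta'^k$, as one sees by conditioning on all coordinates of $\Delta$ except $k$ pivots. Hence $|\mathbb E\,q|^2\le(\theta+(1-\theta)\theta')^\varrho$. ∎

**Theorem 3.** *Consider a quadratic wave automaton in dimension $d\ge2$. In the classical setting, let $\omega$ be a full-support Bernoulli measure. In the quantum setting, let $\omega$ be any shift-invariant product state, pure or mixed. There is $\vartheta<1$ such that, for every observable $O$ and some constant $C_O$,*
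$$|\omega(\alpha^tO)-\tau(O)|\le C_O\,\vartheta^t\qquad\text{for all }t\ge0 .$$

*Proof.* By Proposition 1 and shift invariance, it suffices to treat $O$ as in Lemma 6, with $t\geq2$. Put $O_t=\alpha^t(O)$ and $n=\lfloor t/2\rfloor$.

*Classical case.* Condition on all coordinates except the $x_i$ with $i\in J$. These remain independent, and their laws belong to a fixed finite set of full-support laws. By (5), $O_t$ becomes a unimodular constant times a quadratic phase with form $Q_t$. Lemmas 7 and 8 give $|\omega(O_t)|\le\theta_1^n$.

*Quantum case.* Let $\nu(x)=\omega(P_x)$ be the law of a single cell in the $Z$-basis. If $\nu$ is uniform, the head of $O_t$ has zero expectation and is independent of the other factors, so $\omega(O_t)=0$.

Otherwise, since $p$ is prime,
$$\beta=\max_{a\ne0}\sum_x\sqrt{\nu(x)\nu(x-a)}<1 .$$
By (5), $O_t=Y^{\eta_t}\sum_zP_zO'(z)$, where $z$ ranges over the configurations on $\operatorname{supp}\eta_t$ and the $O'(z)$ are unitaries on the other cells. On a single cell,
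$$|\omega(Y^aP_x)|=|\omega(P_{x-a}Y^aP_x)|\le\sqrt{\nu(x-a)\nu(x)} .$$
Therefore
$$|\omega(O_t)|\le\beta^{\operatorname{rank}\eta_t}.$$
This settles the case $\operatorname{rank}\eta_t>n/2$. It also settles the case where $\nu$ is a point mass, since then $\beta=0$ and $\eta_t\ne0$.

Suppose finally that $\operatorname{rank}\eta_t\le n/2$ and that $\nu$ is not a point mass. Split $z=z_0+z_1$, with $z_0$ supported on $J_0=J\setminus\operatorname{supp}\eta_t$ and $z_1$ on the rest of $J$. Then
$$q_t(z)W_t(z)=q_t(z_0)\cdot\big[\varpi^{z_0\cdot Q_tz_1}W_t(z_0)\big]\cdot\big[q_t(z_1)W_t(z_1)\big].$$
Read $z_1$ as the values of the $Z$-operators on $J\setminus J_0$. The first bracket is then a unitary representation of $\mathbb F_p^{J_0}$ acting outside $J_0$, and the second is a unitary independent of $z_0$. All other factors of (5) act outside $J_0$.

Taking the expectation on $J_0$ first and diagonalizing the representation, we get
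$$|\omega(O_t)|\le\max_\chi\big|\mathbb E\,q_t(z_0)\chi(z_0)\big|,$$
where $\chi$ ranges over the characters and $z_0$ has independent coordinates with law $\nu$. Removing the cells of $\operatorname{supp}\eta_t$ leaves the block of Lemma 7 with rank at least $n/2$. As $\nu$ is not a point mass and $p$ is prime, Lemma 8 applies and gives $|\omega(O_t)|\le\theta_1^{n/2}$. ∎

## 7. Open problems

In dimension at least two, a linear boundary of the light cone is enough for randomization, whatever the rule does inside it. Our method needs both the linear boundary and the second dimension. It says nothing about Rule 30 or about the kicked Ising chain. The following questions seem closest.

- Does every wave automaton with $d\geq2$ randomize at all times? Lemma 6 suggests replacing the rank of $Q_t$ by a notion of rank for phases of higher degree.
- Which one-dimensional wave automata randomize? Their heads have bounded rank, so the nonlinear term would have to play an active role.
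- For a quantum wave automaton that is not Clifford, is $\tau$ the only state invariant under both $\alpha$ and the shifts? This would give eigenstate thermalization for spatial averages of local observables. By Corollary 1, any other such state must fail to be totally ergodic.
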